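\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sM}{\mathscr{M}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rtarr}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}

\title[Free contractions and six model structures]{Free contractions and the six model structures for DG-modules over DGAs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthel, May, and Riehl constructed six model structures on the category of differential graded modules over a differential graded algebra, using three versions of the small object argument and a mixing theorem. We obtain all six from one short argument that uses none of these tools and no resolutions. The idea is to adjoin a contracting homotopy freely, allowing it to be linear over the algebra, linear over the ground ring, or not linear at all. The necessary lifting property then follows from the universal property and a single formula. We also give direct proofs of properness, of the monoidal and enriched axioms, of the descriptions of the cofibrations, and of compact generation.
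\end{abstract}

\maketitle

\begin{center} Overview \end{center}

Let $A$ be a differential graded (DG) algebra over a commutative ring $R$, and let $\sM_A$ be the category of left DG $A$-modules. No boundedness, flatness, or finiteness is assumed. Differential homological algebra works with three classes of weak equivalences in $\sM_A$,
\[ \sW_h\subset \sW_r\subset \sW_q. \]
They consist of the homotopy equivalences over $A$, the homotopy equivalences over $R$, and the quasi-isomorphisms. There are three corresponding classes of fibrations,
\[ \sF_h\subset \sF_r\subset \sF_q. \]
They consist of the maps that have a section as maps of graded $A$-modules, of graded $R$-modules, and of graded sets.

Order the three letters by $h<r<q$. For each of the six pairs $s\leq t$, let $\sC_{t,s}$ be the class of maps with the left lifting property (LLP) against $\sF_s\cap\sW_t$. We abbreviate the index $(t,t)$ to $t$. Our purpose is to give a simple proof of the main theorem of Barthel, May, and Riehl. The following statement collects \cite[Theorems 3.3, 3.5, 4.5, 4.6 and \S5.3]{BMR}.

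\begin{thm}\label{main}
For $s\leq t$, the classes $(\sW_t,\sC_{t,s},\sF_s)$ form a model structure $\sM_A^{t,s}$ on $\sM_A$ with functorial factorizations. These six structures have the following properties.
\begin{enumerate}[(i)]
\item The forgetful functor $\sM_A^{t,s}\rtarr\sM_R^{t,s}$ is right Quillen. So is the identity functor $\sM_A^{t,s}\rtarr \sM_A^{t',s'}$ when $t\leq t'$ and $s\leq s'$, and it is a Quillen equivalence when $t=t'$.
\item The $h$-fibrations and $h$-cofibrations are the maps with the covering homotopy property and the homotopy extension property, respectively. All objects are $h$-cofibrant.
\item Each $\sM_A^{t,s}$ is proper, and all of its objects are fibrant.
\item The $(t,s)$-cofibrations are the $s$-cofibrations of the form $fi$, where $i$ is a $t$-cofibration and $f$ is an $s$-equivalence.
\item Each $\sM_A^{t,s}$ is an $\sM_R^{t,s}$-model category. It is a monoidal model category under $\otimes_A$ when $A$ is graded commutative.
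\item The standard sets of cells compactly generate $\sM_A^q$ in the ordinary sense and $\sM_A^r$ in the sense enriched over $R$-modules.
\end{enumerate}
\end{thm}

\tableofcontents

\section*{Introduction}

The difficulty in Theorem \ref{main} is to factor a map as a cofibration followed by an acyclic fibration. In \cite{BMR}, the $q$-model structure is lifted from $\sM_R$ by the small object argument. The $r$-model structure is lifted by an enriched small object argument, and the $h$-model structure requires an algebraic one. The remaining three come from Cole's mixing theorem \cite{Cole}.

Two other approaches are available. The first is the theory of accessible model structures of Hess, K\c{e}dziorek, Riehl, and Shipley \cite{HKRS}, as corrected by Garner, K\c{e}dziorek, and Riehl \cite{GKR}. It reduces the existence of $\sM_A^r$ to an easy acyclicity condition, but only after one has constructed $\sM_R^h$ and proved a general lifting theorem for weak factorization systems on locally presentable categories.

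The second approach is homological. The graded split sequences make $\sM_A$ a Frobenius category \cite[Lemma 3.3]{Keller}, and this yields $\sM_A^h$ by the theory of exact model structures \cite{HoveyCot, Gillespie, Li}. To treat the other weak equivalences along these lines, one builds bar or semi-free resolutions and proves them cofibrant by an argument over their filtrations. One then passes to maps, either by the correspondence with cotorsion pairs or directly, as Christensen and Hovey \cite[\S2]{CH} do for chain complexes.

Our proof needs no resolutions, no filtrations, no transfer or correspondence theorem, and no previously constructed model structure. It rests on two observations. First, in each of the three senses, a module is acyclic exactly when it admits an operator $c$ such that $dc+cd=1$. The operator is $A$-linear in the first case, $R$-linear in the second, and merely a function preserving zero in the third. Since this is an equation, we can adjoin such an operator freely to any module $K$, obtaining a map $K\rtarr TK$. Second, such an operator lifts along an acyclic fibration, by the formula \eqref{key}. The universal property of $TK$ then says that $K\rtarr TK$ is a cofibration. One pushout turns this into the required factorization, for the mixed structures as well as the others.

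Several ingredients are borrowed. Treating a lifting property as algebraic structure, and factoring maps through free algebras, is the point of view of Garner \cite{Garner}, Nikolaus \cite{Nikolaus}, Bourke and Garner \cite{BG1}, and Bourke \cite{Bourke}. The closest precedent is \cite{BG2}, where the bar construction is identified as the cofibrant replacement of an algebraic weak factorization system on DG modules. The universal role of the contraction of the bar resolution is classical \cite[Chapters IX and X]{MacLane}, and linear contractions are freely adjoined in Drinfeld's DG quotient \cite{Drinfeld}. Our free objects are built as in Birkhoff \cite{Birkhoff}, and the pushout along a kernel is Salce's device \cite{Salce}. The description of cofibrations in \S\ref{cofsec} follows the method of \cite[2.3--2.5]{CH}. What we add is the use of one equation, with possibly nonlinear solutions, to handle all six structures together without any general theory.

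The existence of the six model structures is proved in \S\ref{prelim} and \S\ref{six}. Properties (ii)--(v) are proved in \S\ref{props}, and (vi) in \S\ref{cells}. Cell complexes appear only in that last section, since only (vi) is about them. None of the results cited above is used in a proof. We do not revisit the general forms of the small object argument in \cite[\S6]{BMR} or the calculations in Part 2 of that paper.

\section{Sections and contractions in the category $\sM_A$}\label{prelim}

\subsection{Preliminaries}

All objects are $\mathbb{Z}$-graded, differentials have degree $-1$, and elements are homogeneous. Unless we say otherwise, ``module'' and ``map'' mean object and morphism of $\sM_A$. This category is abelian and bicomplete. Unadorned $\otimes$ and $\Hom$ are taken over $R$. For $N,M\in\sM_A$ and $L\in\sM_R$, there are the usual adjunctions
\begin{equation}\label{adj}
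\sM_A(N\otimes L,M)\cong \sM_R(L,\Hom_A(N,M))\cong \sM_A(N,\Hom(L,M)).
\end{equation}
Let $S^n$ be $R$ in degree $n$. Let $D^n\supset S^{n-1}$ be the contractible complex that is $R$ in degrees $n$ and $n-1$, with identity differential. When $L=D^n$, the three sets in \eqref{adj} are identified with $\Hom_A(N,M)_n$. When $L=S^n$, they are identified with the $n$-cycles of $\Hom_A(N,M)$.

\begin{defn}
A \emph{$q$-function} $\phi\colon X\rtarr Y$ of degree $n$ is a family of functions $X_i\rtarr Y_{i+n}$ that send $0$ to $0$. It is an \emph{$r$-function} if it is $R$-linear. It is an \emph{$h$-function} if, in addition, $\phi(ax)=(-1)^{n\deg a}a\phi(x)$ for $a\in A$.
\end{defn}

For each $t$, the $t$-functions are closed under sums, differences, and composites. The rule $(\phi+\psi)\chi=\phi\chi+\psi\chi$ always holds. We shall expand $\chi(\phi+\psi)$ only when $\chi$ is additive. For a $t$-function $c$ of degree $1$, put
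\[ \partial c=dc+cd. \]
This is a $t$-function of degree $0$; when $t=h$, it is the differential of $c$ in $\Hom_A(X,Y)$. It commutes with $d$, since $c(0)=0$ gives $d(\partial c)=dcd=(\partial c)d$.

\begin{defn}
A \emph{$t$-section} of a map $p\colon E\rtarr B$ is a $t$-function $\sigma\colon B\rtarr E$ of degree $0$ such that $p\sigma=1$. Thus the $t$-fibrations are the maps that have a $t$-section. A \emph{$t$-contraction} of a module $K$ is a $t$-function $c\colon K\rtarr K$ of degree $1$ such that $\partial c=1$. We call $K$ \emph{$t$-contractible} if it has one.
\end{defn}

\subsection{Test modules}

The \emph{$h$-test modules} are all modules. The \emph{$r$-test modules} are the $A\otimes L$ with $L\in\sM_R$. The only \emph{$q$-test module} is $A$.

\begin{lem}\label{test}
Let $N$ range over the $t$-test modules.
\begin{enumerate}[(i)]
\item A map $p$ is a $t$-fibration if and only if each $\Hom_A(N,p)$ is surjective.
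\item A map $f$ is a $t$-equivalence if and only if each $\Hom_A(N,f)$ is a quasi-isomorphism.
\item A module $K$ is $t$-contractible if and only if each $\Hom_A(N,K)$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
Let $t=h$. The conditions are clearly necessary. For sufficiency in (i), lift the identity of the target of $p$. In (iii), write the identity of $K$ as a boundary. In (ii), apply the Yoneda lemma in the homotopy category, whose morphism sets are the $H_0\Hom_A(N,M)$. The case $t=r$ is the case $t=h$ for the algebra $R$, because $\Hom_A(A\otimes L,-)\cong\Hom(L,-)$.

For $t=q$, only (iii) needs comment. If $c$ is a $q$-contraction and $z$ is a cycle, then $z=dcz$. Conversely, if $K$ is acyclic, choose for each cycle $z$ an element $\tau z$ such that $d\tau z=z$, taking $\tau 0=0$. Put
\begin{equation}\label{tau}
c=\tau(1-\tau d).
\end{equation}
Then $dc=1-\tau d$ and $cd=\tau d$.
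\end{proof}

In particular, $\sF_t$ and $\sW_t$ are closed under retracts, and $\sW_t$ has the two out of three property. Call a short exact sequence \emph{$t$-exact} if its epimorphism is a $t$-fibration. Such a sequence stays exact under $\Hom_A(N,-)$ for every $t$-test module $N$. The long exact homology sequence and the five lemma give the following consequence.

\begin{cor}\label{kernel}
A $t$-fibration is a $t$-equivalence if and only if its kernel is $t$-contractible. If two components of a map of $t$-exact sequences are $t$-equivalences, then so is the third.
\end{cor}

\section{The six model structures on $\sM_A$}\label{six}

\subsection{Free sections and free contractions}

Each of the two factorizations comes from a universal construction.

\begin{lem}\label{P}
There is a $t$-fibration $\epsilon\colon P_tY\rtarr Y$, natural in $Y$, such that $P_tY$ is $h$-contractible and $0\rtarr P_tY$ has the LLP against $\sF_t$.
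\end{lem}
\begin{proof}
If $t=h$, let $N=Y$. Otherwise let $N=A\otimes V$, where $V$ has zero differential and $V_n$ is $Y_n$ if $t=r$ and the free $R$-module on $Y_n\smallsetminus\{0\}$ if $t=q$. In each case, $\Hom_A(N,M)_0$ is the set of $t$-functions $Y\rtarr M$ of degree $0$. Put $P_tY=N\otimes D^0$, which is $h$-contractible. By \eqref{adj}, maps $P_tY\rtarr M$ correspond to such $t$-functions, by composition with a universal one $u\colon Y\rtarr P_tY$. Define $\epsilon$ by $\epsilon u=1$; then $u$ is a $t$-section. The LLP holds because a $t$-function lifts along a $t$-fibration by composition with a $t$-section.
\end{proof}

\begin{lem}\label{T}
For each module $K$, there is a module $T_tK$ with a $t$-contraction $c$ and a map $\eta\colon K\rtarr T_tK$ with the following universal property. Given a module $M$, a $t$-contraction $c_M$ of $M$, and a map $g\colon K\rtarr M$, there is a unique map $\lambda\colon T_tK\rtarr M$ such that $\lambda\eta=g$ and $\lambda c=c_M\lambda$. In particular, $\eta$ is natural in $K$.
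\end{lem}
\begin{proof}
Start with a symbol $[x]$ for each $x\in K$. Form all finite expressions from these symbols using the formal operations $\alpha+\beta$ (in equal degrees), $a\alpha$ for $a\in A$, $d\alpha$, and $c\alpha$. Each triple $(M,c_M,g)$ assigns a value in $M$ to each expression. Identify two expressions of the same degree if they have the same value for every triple, and let $T_tK$ be the graded set of equivalence classes. The operations pass to $T_tK$.

Put $\eta(x)=[x]$. The assertions that $T_tK$ is a DG $A$-module, that $c$ is a $t$-contraction, and that $\eta$ is a map are equations between expressions. They hold in $T_tK$ because they hold for every triple. Evaluation defines $\lambda$, and no other choice is possible.
\end{proof}

\subsection{Lifting contractions}

The next lemma is the heart of the proof.

\begin{lem}\label{lift}
Let $p\colon E\rtarr B$ be a $t$-fibration with $t$-contractible kernel, and let $c$ be a $t$-contraction of $B$. Then $E$ has a $t$-contraction $\tilde c$ such that $p\tilde c=cp$.
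\end{lem}
\begin{proof}
Choose a $t$-section $\sigma$ of $p$ and a $t$-contraction $k$ of $\ker p$. Put $c'=\sigma cp$ and $e=1-\partial c'$. Then $e$ commutes with $d$. Since $pc'=cp$, we have $pe=p-(\partial c)p=0$, so $e$ takes values in $\ker p$. Define
\begin{equation}\label{key}
\tilde c=c'+ke.
\end{equation}
Then $p\tilde c=cp$ and $\partial\tilde c=\partial c'+(\partial k)e=\partial c'+e=1$.
\end{proof}

\begin{prop}\label{eta}
The map $\eta\colon K\rtarr T_tK$ has the LLP against $\sF_t\cap\sW_t$.
\end{prop}
\begin{proof}
By Corollary \ref{kernel}, the maps in $\sF_t\cap\sW_t$ are the $t$-fibrations with $t$-contractible kernel, and these are stable under pullback. It therefore suffices to consider such a map $p\colon E\rtarr T_tK$ and a map $g\colon K\rtarr E$ with $pg=\eta$, and to find a map $\lambda$ with $\lambda\eta=g$ and $p\lambda=1$.

Lift $c$ to $\tilde c$ by Lemma \ref{lift}. The universal property gives $\lambda\colon T_tK\rtarr E$ such that $\lambda\eta=g$ and $\lambda c=\tilde c\lambda$. Now $p\lambda$ commutes with $c$ and satisfies $p\lambda\eta=\eta$. By uniqueness, $p\lambda=1$.
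\end{proof}

\subsection{Verification of the model axioms}

Recall the retract argument: if $f=pj$ and $f$ has the LLP against $p$, then a lift exhibits $f$ as a retract of $j$.

\begin{thm}\label{exist}
For $s\leq t$, the classes $(\sW_t,\sC_{t,s},\sF_s)$ form a model structure on $\sM_A$ with functorial factorizations.
\end{thm}
\begin{proof}
The retract and two out of three axioms are clear, and one lifting axiom holds by definition. Factor a map $f\colon X\rtarr Y$ as
\begin{equation}\label{fact1}
X\xrightarrow{\ j\ } E=X\oplus P_sY\xrightarrow{\ p=(f,\epsilon)\ } Y.
\end{equation}
By Lemma \ref{P}, $p$ is an $s$-fibration and $j$ is an $h$-equivalence with the LLP against $\sF_s$. This is the first factorization. If $f\in\sC_{t,s}\cap\sW_t$, then $p\in\sF_s\cap\sW_t$. Hence $f$ is a retract of $j$ and has the LLP against $\sF_s$. This is the other lifting axiom.

Now let $K=\ker p$, and push out the sequence $0\rtarr K\rtarr E\rtarr Y\rtarr 0$ along $\eta\colon K\rtarr T_tK$. This factors $f$ as
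\begin{equation}\label{fact2}
X\xrightarrow{\ j\ } E\xrightarrow{\ i\ } E\cup_K T_tK\xrightarrow{\ p'=(p,0)\ } Y.
\end{equation}
The map $i$ is a pushout of $\eta$, and $\sF_s\subset\sF_t$. Thus $ij\in\sC_{t,s}$ by Proposition \ref{eta}. Composing an $s$-section of $p$ with $i$ gives an $s$-section of $p'$. The kernel of $p'$ is $T_tK$, so $p'\in\sF_s\cap\sW_t$ by Corollary \ref{kernel}. This is the second factorization. Both are functorial in $f$.
\end{proof}

Theorem \ref{main}(i) follows at once. The forgetful functor has the left adjoint $A\otimes(-)$, and all of the functors named there preserve fibrations and weak equivalences. When $t=t'$, the two structures have the same weak equivalences.

\begin{rmk}
The proof never looks inside $T_tK$, but $T_rK$ is a familiar object. A module with an $r$-contraction is a DG module over the algebra $A\langle c\rangle$ obtained by adjoining a noncommuting variable $c$ of degree $1$ with differential $1$. Hence
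\[ T_rK\cong A\langle c\rangle\otimes_A K=K\oplus AcK\oplus AcAcK\oplus\cdots. \]
This is the augmented, unnormalized bar construction of $K$; compare \cite[\S10.2]{BMR} and \cite{BG2}.
\end{rmk}

\section{Cofibrations, properness, and products}\label{props}

\subsection{Characterization of the cofibrations}\label{cofsec}

\begin{defn}\label{semi}
A module $C$ is \emph{$(t,s)$-semi-projective} if $\Hom_A(C,-)$ takes
\begin{enumerate}[(a)]
\item $s$-fibrations to surjections, and
\item $t$-contractible modules to acyclic complexes.
\end{enumerate}
A monomorphism is \emph{$A$-split} if it has a left inverse that is an $h$-function.
\end{defn}

\begin{prop}\label{cof}
A map $i\colon W\rtarr X$ is a $(t,s)$-cofibration if and only if it is an $A$-split monomorphism whose cokernel $C$ is $(t,s)$-semi-projective. Such a map is a $t$-equivalence if and only if $C$ is $h$-contractible.
\end{prop}
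\begin{proof}
Suppose that $i$ has the stated form, and let $p\colon E\rtarr B$ lie in $\sF_s\cap\sW_t$. Consider the chain map
\[ \Hom_A(X,E)\rtarr \Hom_A(W,E)\times_{\Hom_A(W,B)}\Hom_A(X,B). \]
Ignoring differentials, it is the sum of an identity map and $\Hom_A(C,p)$, so it is surjective by (a). Its kernel $\Hom_A(C,\ker p)$ is acyclic by (b). It is therefore surjective on $0$-cycles, which is the required LLP.

Conversely, let $i$ be a cofibration, so that $C$ is cofibrant. We lift against three kinds of acyclic fibrations and translate by \eqref{adj}. Lifting $i$ against $\Hom(D^0,W)\rtarr 0$ extends the identity of $W$ to an $h$-function $X\rtarr W$. If $p$ is an $s$-fibration, then $\Hom(D^n,p)$ is an $s$-fibration between $h$-contractible modules, and lifting maps from $C$ along it gives (a). If $M$ is $t$-contractible, then $\Hom(D^{n+1},M)\rtarr\Hom(S^n,M)$ is an $h$-fibration whose kernel is a shift of $M$, and lifting maps from $C$ along it gives (b).

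An acyclic cofibration is a retract of a map $j$ as in \eqref{fact1}, so its cokernel is a retract of some $P_sY$ and is $h$-contractible. In the other direction, if $C$ is $h$-contractible, then $i$ is an $h$-equivalence by Lemma \ref{test} and the long exact homology sequence.
\end{proof}

\begin{rmk}
Condition (a) makes $C$ a summand of $P_sC$ as a graded $A$-module. It follows that (a) means graded projectivity when $s=q$ and graded relative projectivity when $s=r$. The cases $s=t\in\{q,r\}$ thus recover the descriptions by semi-projectivity in \cite[\S\S9.1--9.2]{BMR}.
\end{rmk}

\subsection{The $h$-model structure}

Let $I$ be the cellular chain complex over $R$ of the unit interval. The covering homotopy property is the right lifting property (RLP) against all inclusions $i_0\colon N\rtarr N\otimes I$ at the vertex $0$. The homotopy extension property is the LLP against all evaluations $p_0\colon\Hom(I,M)\rtarr M$ at that vertex.

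\begin{proof}[Proof of Theorem \ref{main}(ii)]
We have $I\cong S^0\oplus D^1$, where $S^0$ is spanned by the vertex $0$. By \eqref{adj}, a map $p$ has the covering homotopy property if and only if $\Hom_A(N,p)$ is surjective in degree $1$ for all $N$. Likewise, a map $i$ has the homotopy extension property if and only if $\Hom_A(i,M)$ is surjective in degree $1$ for all $M$. By shifting $N$ and $M$, we may replace degree $1$ by all degrees. The first condition then says that $p$ has an $h$-section, and the second that $i$ is an $A$-split monomorphism. Every module is $(h,h)$-semi-projective by Lemma \ref{test}, so Proposition \ref{cof} completes the proof.
\end{proof}

\subsection{Properness and the mixed cofibrations}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Every map to $0$ has an $h$-section. By Proposition \ref{cof}, a pushout along a cofibration gives a map of $h$-exact sequences that is the identity on the quotient terms. A pullback along a fibration gives a map of $s$-exact sequences that is the identity on the kernel terms. These sequences are all $t$-exact, so Corollary \ref{kernel} shows that both operations preserve $t$-equivalences.
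\end{proof}

\begin{lem}\label{white}
Let $i\colon W\rtarr X'$ and $fi\colon W\rtarr X$ be $(t,s)$-cofibrations, where $f$ is a $t$-equivalence. Then $f$ and the induced map $\bar f\colon C'\rtarr C$ of cokernels are $h$-equivalences.
\end{lem}
\begin{proof}
By Corollary \ref{kernel}, $\bar f$ is a $t$-equivalence. Since $\Hom_A(N,-)$ commutes with mapping cones, the cone of $\bar f$ is $t$-contractible by Lemma \ref{test}. By (b), $\Hom_A(N,\bar f)$ is a quasi-isomorphism for $N=C'$ and $N=C$. The Yoneda lemma, applied to these two objects of the homotopy category, shows that $\bar f$ is an $h$-equivalence. By Corollary \ref{kernel}, so is $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
The definitions give $\sC_t\subset\sC_{t,s}\subset\sC_s$. Given $g\in\sC_{t,s}$, factor it as $fi$ with $i\in\sC_t$ and $f\in\sW_t$. Lemma \ref{white} shows that $f\in\sW_h\subset\sW_s$. Conversely, suppose that $g=fi\in\sC_s$, with $i\in\sC_t$ and $f\in\sW_s$. Then $g$ is $A$-split and its cokernel satisfies (a). By Lemma \ref{white} for the pair $(s,s)$, that cokernel is $h$-equivalent to the cokernel of $i$, so it also satisfies (b).
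\end{proof}

\subsection{Enriched and monoidal structure}

\begin{proof}[Proof of Theorem \ref{main}(v)]
Let $\Lambda=R$ for the first assertion and $\Lambda=A$ for the second. The unit $\Lambda$ is cofibrant in $\sM_\Lambda^{t,s}$ by Proposition \ref{cof}, so only the pushout-product axiom needs proof.

Take $(t,s)$-cofibrations in $\sM_A$ and $\sM_\Lambda$, with cokernels $C$ and $C'$. Both split when differentials are ignored. Their pushout-product is therefore an $A$-split monomorphism with cokernel $C\otimes_\Lambda C'$. This cokernel is $h$-contractible if $C$ or $C'$ is. It remains to show that it is $(t,s)$-semi-projective. Let $G$ be the endofunctor $\Hom_\Lambda(C',-)$ of $\sM_A$. Since
\[ \Hom_A(C\otimes_\Lambda C',M)\cong\Hom_A(C,GM), \]
it suffices to show that $G$ preserves $s$-fibrations and $t$-contractible modules.

When the index in question is $h$, this holds because $G$ carries $h$-sections to $h$-sections and $h$-contractions to $h$-contractions. When it is $q$, this is condition (a) or (b) for $C'$. When it is $r$, we use the isomorphism
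\[ \Hom(L,GM)\cong \Hom_\Lambda(C',\Hom(L,M)),\qquad L\in\sM_R. \]
The functor $\Hom(L,-)$ preserves $r$-sections and $r$-contractions, so condition (a) or (b) for $C'$ verifies the corresponding criterion of Lemma \ref{test}.
\end{proof}

\section{Compact generation of the $q$- and $r$-model structures}\label{cells}

The sets of cells in Theorem \ref{main}(vi) are
\[ \cI=\{A\otimes S^{n-1}\rtarr A\otimes D^n\}_{n\in\mathbb{Z}}
\quad\text{and}\quad
\cJ=\{0\rtarr A\otimes D^n\}_{n\in\mathbb{Z}}. \]
Their domains are compact, since maps out of $A\otimes S^n$ are $n$-cycles and cycles commute with sequential colimits. The rest of (vi) says that these sets detect the fibrations and acyclic fibrations and that they build the cofibrations and acyclic cofibrations. The precise statements are Propositions \ref{detect} and \ref{build}.

\subsection{Ordinary and enriched lifting properties}

For maps $i\colon W\rtarr X$ and $p\colon E\rtarr B$, let $\Sq(i,p)$ be the $R$-module of commutative squares from $i$ to $p$. The ordinary lifting property asks that $\sM_A(X,E)\rtarr\Sq(i,p)$ be surjective. The \emph{enriched} lifting property asks that it have an $R$-linear section. A homomorphism has a section exactly when $\Hom(V,-)$ takes it to a surjection for every ungraded $R$-module $V$. Hence $i$ has the enriched LLP against $p$ if and only if it has the ordinary LLP against every $\Hom(V,p)$.

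\begin{prop}\label{detect}
The classes $\sF_q$ and $\sF_q\cap\sW_q$ consist of the maps with the RLP against $\cJ$ and $\cI$, respectively. The classes $\sF_r$ and $\sF_r\cap\sW_r$ consist of the maps with the enriched RLP against $\cJ$ and $\cI$, respectively. In each weak factorization system of $\sM_A^r$, either class consists exactly of the maps with the enriched lifting property against the other.
\end{prop}
\begin{proof}
Let $p\colon E\rtarr B$ have kernel $K$. The RLP against $\cJ$ is surjectivity. The RLP against $\cI$ says that, given $b\in B$ and a cycle $z\in E$ with $db=pz$, there is an $x$ with $px=b$ and $dx=z$. Suppose that this holds. Taking $b=0$ shows that $K$ is acyclic. Taking $z=0$ shows that cycles lift to cycles. Any $b$ then lifts, after we first lift $db$ to a cycle. Conversely, let $p$ be surjective and $K$ acyclic. Choose $x$ with $px=b$, and add to it an element of $K$ with boundary $z-dx$. This proves the first assertion.

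It follows that $p$ has the enriched RLP against $\cJ$ if and only if every $\Hom(V,p)$ is surjective, that is, $p\in\sF_r$. It has the enriched RLP against $\cI$ if and only if, in addition, every $\Hom(V,K)$ is acyclic. This is so if $K$ is $r$-contractible. For the converse, let $V$ be the module $Z_nK$ of $n$-cycles. Its inclusion in $K$ must be $d\tau$ for a linear $\tau$, and \eqref{tau} is then an $r$-contraction.

Finally, $\Hom(V,-)$ preserves $\sF_r$ and $\sW_r$. In each weak factorization system, the left class therefore has the enriched LLP against the right class. The last assertion follows, since enriched lifting implies ordinary lifting.
\end{proof}

\subsection{Relative cell complexes}

Let $t$ be $q$ or $r$. A \emph{relative $t$-cell complex} on $\cI$ is the composite of a sequence $X^0\rtarr X^1\rtarr\cdots$ of pushouts of sums of maps $i\otimes V$. Here $i\in\cI$, and $V$ is an ungraded $R$-module that is required to be free if $t=q$. We use the same language for $\cJ$. These are the ordinary ($t=q$) and enriched ($t=r$) relative cell complexes of \cite[\S6]{BMR}.

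\begin{lem}\label{kill}
For each module $K$, there is a relative $t$-cell complex $K\rtarr K^\infty$ on $\cI$ such that $K^\infty$ is $t$-contractible.
\end{lem}
\begin{proof}
Put $K^0=K$. Given $K^m$, let $V_n$ be $Z_nK^m$ if $t=r$, and the free $R$-module on that set if $t=q$. Form $K^{m+1}$ by attaching the cells $A\otimes D^{n+1}\otimes V_n$ along the evident maps $A\otimes S^n\otimes V_n\rtarr K^m$. The union $K^\infty$ is acyclic, which settles the case $t=q$.

When $t=r$, the new cells give linear functions $\tau_m$ from the cycles of $K^m$ to $K^{m+1}$ such that $d\tau_m=1$. Here and below, $1$ also denotes inclusions. Define
\[ k_m=\tau_{m+1}(1-\tau_md)+\tau_{m+2}(\tau_m-\tau_{m+1})d\colon K^m\rtarr K^{m+3}. \]
Then $dk_m=1-\tau_{m+1}d$ and $k_md=\tau_{m+1}d$, so $\partial k_m=1$.

We use \eqref{key} to make these homotopies compatible. Put $c_0=k_0$, and suppose given an $r$-function $c_m\colon K^m\rtarr K^{m+3}$ with $\partial c_m=1$. The inclusion $K^m\subset K^{m+3}$ is $A$-split, so $c_m$ extends to an $r$-function $c'\colon K^{m+3}\rtarr K^{m+3}$. The function $e=1-\partial c'$ commutes with $d$ and vanishes on $K^m$. Thus $c_{m+3}=c'+k_{m+3}e$ extends $c_m$ and satisfies $\partial c_{m+3}=1$. Together, $c_0,c_3,c_6,\dots$ define an $r$-contraction of $K^\infty$.
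\end{proof}

\begin{prop}\label{build}
For $t=q$ or $r$, the classes $\sC_t$ and $\sC_t\cap\sW_t$ consist of the retracts of relative $t$-cell complexes on $\cI$ and on $\cJ$, respectively.
\end{prop}
\begin{proof}
By Proposition \ref{cof}, the permitted maps $i\otimes V$ are $t$-cofibrations, and they are acyclic when $i\in\cJ$. The same is then true of retracts of the relative cell complexes built from them.

For the converse, take $s=t$ in the proof of Theorem \ref{exist}. By construction, $P_tY$ is a sum of modules $A\otimes D^n\otimes V_n$. Thus the map $j$ of \eqref{fact1} is a relative $t$-cell complex on $\cJ$, and we have seen that every acyclic cofibration is a retract of such a map. It is also a relative $t$-cell complex on $\cI$ with two stages: first attach cells along zero maps to obtain the summands $A\otimes S^{n-1}\otimes V_n$, and then attach the $A\otimes D^n\otimes V_n$.

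Now replace $T_tK$ by $K^\infty$ in \eqref{fact2}. This factors any map $f$ as a relative $t$-cell complex on $\cI$ followed by a map in $\sF_t\cap\sW_t$. If $f\in\sC_t$, it is a retract of the first factor.
\end{proof}

This proves (vi) and completes the proof of Theorem \ref{main}.

\end{document}
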